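\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dirac Fields on Kerr-Newman-AdS Black Holes]{Dirac Fields on Kerr-Newman-AdS Black Holes: a Short Proof of Essential Selfadjointness and of the Absence of Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Belgiorno and Cacciatori on the Dirac Hamiltonian outside a Kerr-Newman-AdS black hole. The Hamiltonian is essentially selfadjoint if and only if the mass of the field satisfies $\mu\geq\frac1{2l}$ and the magnetic charge is quantized, and in the non-extremal case there are no normalizable time-periodic solutions. Essential selfadjointness is obtained without separating the radial and polar variables, by integrating two divergence identities against piecewise linear cut-offs. The mass bound, including its endpoint, and the quantization condition enter through the same elementary lemma. Eigenvalues are then excluded by a spectral projection and Gronwall's inequality.
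\end{abstract}

\maketitle

\section{Introduction}

A quantum particle outside a black hole raises two basic questions: whether the wave equation determines its evolution, and whether the particle can stay bound. In an asymptotically AdS spacetime the first question is already delicate, because light reaches infinity in finite time and a boundary condition may be needed there. For a Dirac field of mass $\mu$ on AdS space of radius $l$, Bachelot \cite{bachelot} showed that the dynamics is unique when $\mu l\geq\frac12$, and not for lighter fields. The second question has a negative answer for non-extremal Kerr-Newman black holes \cite{fksy,wy}.

Belgiorno and Cacciatori \cite{bc} settled both questions for a field of charge $e$ on a rotating AdS black hole with electric charge and with magnetic charge $Q_m$. Their theorem says that, if $eQ_m\in\ZZ$, the Hamiltonian $\hat H$ is essentially selfadjoint exactly when $\mu l\geq\frac12$, and that in the non-extremal case it has no eigenvalues. Their proof passes to an auxiliary Hamiltonian and splits it into partial waves. This requires the discreteness of the angular spectrum, which they get from oscillation theory. The angular and radial endpoints are classified by Frobenius expansions and Weyl's alternative. Eigenvalues are excluded by a second, frequency-dependent separation, a criterion for absolute continuity and Levinson's theorem. The later treatment of Schwarzschild-AdS in \cite{idelon} also proceeds by partial waves, and relies on \cite{bachelot} at infinity.

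Our aim is to prove the same theorem (Theorems \ref{thm-esa} and \ref{thm-eig} below) with none of these tools. The idea is the following. Suppose that a Dirac operator $D$ contains a term $\frac{\nu}{t}\alpha$, where $t$ is the distance to a boundary and $\alpha$ is a Dirac matrix anticommuting with the others. Then $\re(u^*\alpha Du)$ equals $\frac\nu t|u|^2$ plus the divergence of a current of size at most $\frac12|u|^2$. Test this identity with $\min\{t/\eps,1\}$. If $|\nu|\geq\frac12$, the mass term absorbs the derivative of the test function, and one finds that $|u|^2/t$ is integrable. Hence no probability flows through the boundary. The argument applies at infinity with $\nu=\mu l$, and on the two halves of the axis with $\nu=k\mp eQ_m$, where $k\in\ZZ+\frac12$ is the azimuthal number. From the literature we need only the form of the Hamiltonian, interior elliptic regularity and textbook facts on selfadjoint operators.

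Several ingredients have a history. Testing the probability current against cut-offs is the classical argument on complete manifolds \cite{wolf}. Wang and Zhang \cite{wz} use the one-dimensional form of the mass identity to show that separated solutions of real frequency grow at infinity when $\mu l>\frac12$. Nenciu, Nenciu and Obermeyer \cite{nno} prove essential selfadjointness without separation for masses $\nu/t$, $\nu\geq\frac12$, on smooth bounded convex Euclidean domains, by weighted estimates of Agmon-Combes-Thomas type. The Gronwall estimate at the horizon appears, for separated solutions, in \cite{fksy,wz}. What we add is the use of the mass identity on the unseparated operator, where it gives the critical constant in a few lines, and the observation that the horizon estimate needs no angular eigenfunctions.

Section \ref{sec-geom} describes the geometry and Section \ref{sec-ham} the Hamiltonian. Essential selfadjointness is proved in Section \ref{sec-esa}, and the eigenvalue equation is treated in Section \ref{sec-eig}.

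\section{The Kerr-Newman-AdS background.}
\label{sec-geom}

Fix real parameters $l>0$, $a$, $m$, $q_e$, $q_m$ with $a^2<l^2$, and put
\begin{gather*}
\Delta_r=(r^2+a^2)\Big(1+\frac{r^2}{l^2}\Big)-2mr+q_e^2+q_m^2,\qquad
\Delta_\theta=1-\frac{a^2}{l^2}\cos^2\theta,\\
\Xi=1-\frac{a^2}{l^2},\qquad \Sigma=r^2+a^2\cos^2\theta .
\end{gather*}
We assume that $\Delta_r$ has a positive zero, and call $r_+$ the largest one. The black hole is \emph{non-extremal} if this zero is simple. Its magnetic charge is $Q_m=q_m/\Xi$, and the metric in the exterior region $r>r_+$ is
\[
-\frac{\Delta_r}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2 .
\]
We shall use the functions and coordinates
\[
w=\frac{\sqrt{\Delta_r}}{r^2+a^2},\qquad
\tau=\frac{a\sin\theta}{\sqrt{\Delta_\theta}},\qquad
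x=\int_r^\infty\frac{r^2+a^2}{\Delta_r}\,dr,\qquad
s=\int_0^\theta\frac{d\theta}{\sqrt{\Delta_\theta}} .
\]
With $L=s(\pi)$, the point $(x,s)$ ranges over the half-strip $X=(0,\infty)\times(0,L)$. Spatial infinity is $x=0$, the horizon is $x=\infty$, and the axis is $s\in\{0,L\}$.

The function $w$ is smooth, positive and bounded. From $\Delta_r=l^{-2}r^4(1+O(r^{-2}))$ we get $x=l^2r^{-1}(1+O(r^{-2}))$ as $r\to\infty$, and at the poles $\Delta_\theta=\Xi+O(\sin^2\theta)$. Therefore
\begin{equation}\label{asym}
rw=\frac lx+O(x)\quad(x\to0),\qquad
\sqrt{\Delta_\theta}\sin\theta=\Xi\,s+O(s^3)\quad(s\to0),
\end{equation}
and the second formula holds at $s=L$ with $L-s$ in place of $s$.

We also recall from \cite{bc} why $\sup|w\tau|<1$. Since $\Delta_r(r_+)=0$, we have $q_e^2+q_m^2-2mr<0$ for $r\geq r_+$. Together with $\sin^2\theta\leq\Delta_\theta$, this gives
\begin{equation}\label{wtau}
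(w\tau)^2\leq\frac{a^2(r^2+l^2)}{l^2(r^2+a^2)}\leq\frac{a^2(r_+^2+l^2)}{l^2(r_+^2+a^2)}<1 .
\end{equation}

\section{The Hamiltonian.}
\label{sec-ham}

Consider a Dirac field of mass $\mu\geq0$ and charge $e$, and set $d=eQ_m$. In terms of the Pauli matrices, let
\[
\alpha_1=\sigma_3\otimes\sigma_3,\quad
\alpha_2=\sigma_3\otimes\sigma_2,\quad
\alpha_3=\sigma_3\otimes\sigma_1,\quad
\alpha_4=-\sigma_1\otimes I,\quad
\alpha_5=-\sigma_2\otimes I .
\]
These $4\times4$ matrices are Hermitian, have square $1$ and anticommute in pairs. In this notation the Dirac equation, in the frame and gauge of \cite[Section 4]{bc}, is $i\de_t\psi=H\psi$, where $H=\Omega^{-2}H_0$, $\Omega^2=1+w\tau\alpha_3$ and
\begin{align*}
H_0={}&i\alpha_1\frac{\Delta_r}{r^2+a^2}\de_r+\frac{ia\Xi\de_\phi+eq_er}{r^2+a^2}+\mu rw\,\alpha_4\\
&+w\Big[-i\alpha_2\sqrt{\Delta_\theta}\Big(\de_\theta+\frac{\cot\theta}2\Big)
+\alpha_3\frac{\Xi(i\de_\phi-d\cos\theta)}{\sqrt{\Delta_\theta}\sin\theta}+a\mu\cos\theta\,\alpha_5\Big].
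\end{align*}
The Hilbert space $\cH$ has the scalar product
\[
\langle\psi,\psi'\rangle=\int\psi^*\Omega^2\psi'\,\sin\theta\,dx\,ds\,d\phi .
\]
By \eqref{wtau}, $\Omega^2$ is bounded and uniformly positive.

Spinor components in this frame are antiperiodic in $\phi$, so we expand
\begin{equation}\label{modes}
\psi=\sum_{k\in\ZZ+\frac12}\frac{\ee^{-ik\phi}}{\sqrt{2\pi\sin\theta}}\,u_k(x,s),
\qquad \langle\psi,\psi\rangle=\sum_k(u_k,\Omega^2u_k).
\end{equation}
Here $(\cdot,\cdot)$ is the usual product of $L^2=L^2(X,dx\,ds)^4$, antilinear in the first slot, and $\|\cdot\|$ will be its norm. On the $k$-th mode $H_0$ acts as
\begin{equation}\label{Hk}
\begin{split}
H_k&=-i\alpha_1\de_x+p_k+\mu rw\,\alpha_4+wA_k,\\
A_k&=-i\alpha_2\de_s+b_k\alpha_3+a\mu\cos\theta\,\alpha_5,
\end{split}
\end{equation}
where
\[
p_k=\frac{a\Xi k+eq_er}{r^2+a^2},\qquad b_k=\frac{\Xi(k-d\cos\theta)}{\sqrt{\Delta_\theta}\sin\theta}.
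\]

Let $\cD$ be the set of finite sums \eqref{modes} with $u_k\in C_0^\infty(X)^4$, and let $\hat H$ be $H$ on $\cD$. This operator is symmetric. If it is essentially selfadjoint, then so is every symmetric extension of it. Thus nothing is lost, and the result is stronger, if we use $\cD$ instead of all smooth spinors with compact support in $(r_+,\infty)\times S^2$. By the definition of the adjoint, for $\psi,\psi'\in\cH$ with modes $u_k,u_k'$,
\begin{equation}\label{adjoint}
\hat H^*\psi=\psi'\quad\Longleftrightarrow\quad H_ku_k=\Omega^2u_k'\ \text{ in the sense of distributions, for all }k .
\end{equation}

Finally we isolate the unbounded terms. For fixed $k$ put
\begin{equation}\label{model}
\begin{gathered}
D=-i\alpha_1\de_x-iw\alpha_2\de_s+V_3\alpha_3+V_4\alpha_4,\\
V_3=w\Big(\frac{k-d}{s}+\frac{k+d}{L-s}\Big),\qquad V_4=\frac{\mu l}{x}.
\end{gathered}
\end{equation}
By \eqref{asym}, $H_k-D$ is multiplication by a bounded Hermitian matrix. So, for $u\in L^2$, we have $H_ku\in L^2$ if and only if $Du\in L^2$, and then
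\begin{equation}\label{same}
\im(u,H_ku)=\im(u,Du).
\end{equation}

\section{Essential selfadjointness.}
\label{sec-esa}

\subsection{Two divergence identities}

For $j\neq n$ the matrix $\beta_{jn}=-i\alpha_j\alpha_n$ is Hermitian and unitary. Let $u$ be smooth on $X$ and $f=Du$. Taking the imaginary part of $u^*f$, and the real part of $u^*\alpha_jf$ for $j=3,4$, we find
\begin{align}
-2\im(u^*f)&=\de_x(u^*\alpha_1u)+\de_s(w\,u^*\alpha_2u),\label{id1}\\
2\re(u^*\alpha_jf)-2V_j|u|^2&=\de_x(u^*\beta_{j1}u)+\de_s(w\,u^*\beta_{j2}u).\label{id2}
\end{align}
In \eqref{id2} the other potential drops out because $u^*\alpha_3\alpha_4u$ is purely imaginary.

By a \emph{cut-off} on an interval, or on $X$, we mean a Lipschitz function with values in $[0,1]$ which has bounded support and vanishes on the boundary. Its support may touch the boundary.

\begin{lemma}\label{lem-int}
Let $u$ be smooth, with $u$ and $f=Du$ in $L^2$. For a cut-off $\chi$ on $X$ put $E(\chi)=\int_X(|\de_x\chi|+w|\de_s\chi|)|u|^2$. Then
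\begin{align}
2\Big|\int_X\chi\im(u^*f)\Big|&\leq E(\chi),\label{flux}\\
2\Big|\int_X\chi V_j|u|^2\Big|&\leq E(\chi)+2\|u\|\|f\|,\qquad j=3,4.\label{mass}
\end{align}
\end{lemma}

\begin{proof}
For $\delta>0$ the function $(\chi-\delta)_+$ has compact support in $X$, and $E((\chi-\delta)_+)\leq E(\chi)$. Multiply \eqref{id1} and \eqref{id2} by it and integrate by parts, using $|u^*Bu|\leq|u|^2$ for unitary $B$. Then let $\delta\to0$. Dominated convergence applies, since $\chi$ is at most a constant times the distance to $\de X$, so that $\chi V_j$ is bounded.
\end{proof}

\subsection{No flux through the boundary}

The next lemma is the source of the constant $\frac12$.

\begin{lemma}\label{lem-real}
Let $\rho\geq0$ be integrable on $(0,c)$, $c<\infty$. Suppose that there is a constant $C$ such that
\[
\int_0^c\frac{\eta}{t}\,\rho\,dt\leq\int_0^c|\eta'|\,\rho\,dt+C
\]
for every cut-off $\eta$ on $(0,c)$. Then $\frac1\eps\int_0^\eps\rho\,dt\to0$ as $\eps\to0$.
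\end{lemma}

\begin{proof}
Take $\eta=\min\{t/\eps,\,1,\,2-2t/c\}$ with $\eps<c/2$. On $(0,\eps)$ we have $\eta/t=|\eta'|=1/\eps$, so this interval contributes the same finite amount to both sides. What remains gives
\[
\int_\eps^{c/2}\frac\rho t\,dt\leq\frac2c\int_0^c\rho\,dt+C .
\]
Hence $\rho/t$ is integrable, and $\frac1\eps\int_0^\eps\rho\,dt\leq\int_0^\eps\frac\rho t\,dt\to0$.
\end{proof}

\begin{proposition}\label{prop}
Let $d\in\ZZ$, and let $u$ be smooth with $u,Du\in L^2$. If $\mu l\geq\frac12$, or if $u$ vanishes for small $x$, then $\im(u,Du)=0$.
\end{proposition}

\begin{proof}
Write $f=Du$.

\emph{The axis.} Fix a cut-off $\zeta(x)$ on $(0,\infty)$ and put $\rho(s)=\int_0^\infty\zeta w|u|^2dx$. For every cut-off $\eta(s)$ on $(0,L)$,
\begin{equation}\label{Eprod}
E(\zeta\eta)\leq\int_X|\zeta'||u|^2+\int_0^L|\eta'|\rho\,ds .
\end{equation}
If $\eta$ is supported in $[0,L/2]$, where $(k+d)/(L-s)$ is bounded, then \eqref{mass} with $j=3$ and $\chi=\zeta\eta$ gives
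\[
2|k-d|\int_0^{L/2}\frac\eta s\,\rho\,ds\leq\int_0^{L/2}|\eta'|\rho\,ds+C,
\]
with $C$ independent of $\eta$. Since $k-d\in\ZZ+\frac12$, we have $2|k-d|\geq1$, and Lemma \ref{lem-real} applies. It applies at $s=L$ as well, because $2|k+d|\geq1$. Thus $\eta_\eps=\min\{1,\,s/\eps,\,(L-s)/\eps\}$ satisfies $\int_0^L|\eta_\eps'|\rho\,ds\to0$.

Now take $\chi=\zeta\eta_\eps$ in \eqref{flux}, and in \eqref{mass} with $j=4$, and let $\eps\to0$. With $N(x)=\int_0^L|u|^2ds$, we obtain from \eqref{Eprod}, for every cut-off $\zeta$,
\begin{align}
2\Big|\int_X\zeta\im(u^*f)\Big|&\leq\int_0^\infty|\zeta'|N\,dx,\label{flux2}\\
2\mu l\int_0^\infty\frac\zeta x\,N\,dx&\leq\int_0^\infty|\zeta'|N\,dx+2\|u\|\|f\| .\label{mass2}
\end{align}

\emph{Infinity and the horizon.} If $2\mu l\geq1$, then \eqref{mass2} and Lemma \ref{lem-real} give $\frac1\eps\int_0^\eps N\,dx\to0$. The same limit is trivial if $u$ vanishes for small $x$. Insert $\zeta=\min\{1,\,x/\eps,\,(2-\eps x)_+\}$ in \eqref{flux2}. The right side is at most $\frac1\eps\int_0^\eps N\,dx+\eps\|u\|^2$, which tends to $0$. The left side tends to $2|\im(u,f)|$.
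\end{proof}

\subsection{The criterion}

Recall that a densely defined symmetric operator $T$ is essentially selfadjoint if and only if $T^*\psi=\pm i\psi$ has only the zero solution for both signs, and that $T^*$ is then symmetric \cite[Section VIII.2]{rs}.

\begin{theorem}\label{thm-esa}
$\hat H$ is essentially selfadjoint on $\cD$ if and only if $d\in\ZZ$ and $\mu l\geq\frac12$. This holds in both the extremal and the non-extremal case.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $\hat H^*\psi=\pm i\psi$. By \eqref{adjoint}, each mode $u\in L^2$ of $\psi$ solves $H_ku=\pm i\Omega^2u$. This system has smooth coefficients, and it is elliptic because $(\xi_1\alpha_1+w\xi_2\alpha_2)^2=\xi_1^2+w^2\xi_2^2$. Distributional solutions of such a system are smooth \cite[Chapter 5, Section 11]{taylor}. By \eqref{same} and Proposition \ref{prop},
\[
\pm(u,\Omega^2u)=\im(u,H_ku)=0,
\]
so $u=0$.

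\emph{Necessity.} If $\hat H^*$ is symmetric, then \eqref{adjoint} and \eqref{same} give $\im(u,Du)=0$ for every $k$ and every $u$ with $u,Du\in L^2$. We show that this fails if either condition is violated.

Let $\nu=\mu l<\frac12$. The matrix $\beta_{14}$ anticommutes with $\alpha_1$. So it has a unit eigenvector $\xi$ with eigenvalue $1$, and $\alpha_1\xi$ is an eigenvector with eigenvalue $-1$, orthogonal to $\xi$. The function $y(x)=x^\nu\xi+x^{-\nu}\alpha_1\xi$ is square integrable near $0$ and solves $y'=\frac\nu x\beta_{14}y$. Hence
\[
-i\alpha_1y'+\frac\nu x\alpha_4y=0,\qquad y^*\alpha_1y=2 .
\]
Put $u=\zeta(x)g(s)y(x)$, where $0\neq g\in C_0^\infty(0,L)$ is real and $\zeta$ is smooth, real, equal to $1$ near $0$ and of bounded support. Then $u,Du\in L^2$, and integrating \eqref{id1} gives $\im(u,Du)=\int g^2ds\neq0$.

If $d\notin\ZZ$, choose $k$ so that $\nu=k-d$ satisfies $|\nu|<\frac12$. Repeat the construction with $x$ and $s$ interchanged, with $\alpha_2,\alpha_3$ in place of $\alpha_1,\alpha_4$, and with $\zeta(s)=0$ for $s\geq L/2$. The result is $\im(u,Du)=\int wg^2dx\neq0$.
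\end{proof}

The proof is unchanged if $\Omega^2$ is replaced by $1$. So the same criterion holds for the auxiliary operator $\hat H_0$ of \cite{bc}. Also, the function $u$ built for $\mu l<\frac12$ vanishes near the axis, so the mass bound remains necessary if test spinors are allowed to meet the axis.

\section{Eigenvalues and time-periodic solutions.}
\label{sec-eig}

\subsection{The angular operator}

Let $\cK=L^2(0,L)^4$. All we need to know about $A_k$ is contained in Proposition \ref{prop}.

\begin{lemma}\label{lem-ang}
If $d\in\ZZ$, then $A_k$ is essentially selfadjoint on $C_0^\infty(0,L)^4\subset\cK$ for every $k$.
\end{lemma}

\begin{proof}
Let $A_k^*v=\pm iv$. Then $v$ is smooth, being a solution of a linear ordinary differential system. Take a real $0\neq g\in C_0^\infty(0,\infty)$ and $u=g(x)v(s)$. By \eqref{Hk}, $H_ku\in L^2$, and since $\int gg'dx=0$,
\[
\im(u,H_ku)=\pm\|v\|_\cK^2\int_0^\infty wg^2dx .
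\]
The left side vanishes by \eqref{same} and Proposition \ref{prop}. Hence $v=0$.
\end{proof}

\subsection{Absence of bound states}

\begin{theorem}\label{thm-eig}
Let the black hole be non-extremal, $d\in\ZZ$ and $\mu\geq0$. Then no selfadjoint extension of $\hat H$ has an eigenvalue.
\end{theorem}

\begin{proof}
Every selfadjoint extension is a restriction of $\hat H^*$. By \eqref{adjoint}, it suffices to show that $u=0$ whenever $u\in L^2$, $\omega\in\RR$ and $H_ku=\omega\Omega^2u$. Since $\Omega^2=1+w\tau\alpha_3$, this equation reads
\begin{equation}\label{eig}
-i\alpha_1\de_xu+(p_k-\omega+\mu rw\,\alpha_4+wA)u=0,\qquad A=A_k-\omega\tau\alpha_3 .
\end{equation}
As $\tau$ is bounded, Lemma \ref{lem-ang} shows that the closure of $A$, which we also call $A$, is selfadjoint in $\cK$. Let $P$ be its spectral projection for the interval $[-n,n]$, so that $\|AP\|\leq n$. For $j=1,4$ we have $\alpha_jA\alpha_j=-A$. The interval is symmetric, and therefore $P$ commutes with $\alpha_1$ and $\alpha_4$.

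Regard $u$ as an element of $L^2((0,\infty);\cK)$. The weak form of \eqref{eig} holds for test functions $g(x)v(s)$ with $g\in C_0^\infty(0,\infty)$ and $v\in C_0^\infty(0,L)^4$. By continuity in the graph norm, it holds for all $v$ in the domain of $A$, and in particular for all $v$ in the range of $P$. Thus $y=Pu$ is a weak solution of
\[
y'=-i\alpha_1\big(p_k-\omega+\mu rw\,\alpha_4+wAP\big)y .
\]
The coefficient is a norm-continuous family of bounded operators on $\cK$, so $y$ is a $C^1$ solution after a change on a null set. The term $-i\alpha_1(p_k-\omega)$ is skew-adjoint and does not affect the norm. Hence
\[
\Big|\frac{d}{dx}\|y\|_\cK^2\Big|\leq2(\mu r+n)\,w\,\|y\|_\cK^2 .
\]
Fix $x_0>0$, and let $r_0$ be the corresponding radius. Because $r_+$ is a simple zero of $\Delta_r$,
\[
\Lambda:=\int_{x_0}^\infty(\mu r+n)\,w\,dx=\int_{r_+}^{r_0}\frac{\mu r+n}{\sqrt{\Delta_r}}\,dr<\infty .
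\]
Gronwall's inequality gives $\|y(x)\|_\cK\geq\ee^{-\Lambda}\|y(x_0)\|_\cK$ for all $x\geq x_0$. Since $y$ is square integrable, $y(x_0)=0$. As $x_0$ is arbitrary, $Pu=0$. Letting $n\to\infty$ we get $u=0$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm-eig}, the evolution generated by any selfadjoint extension of $\hat H$ has no nonzero time-periodic solution in $\cH$. For $\mu l\geq\frac12$ this evolution is unique.
\end{corollary}

\begin{proof}
If the solution with initial datum $\psi\neq0$ has period $T>0$, the spectral measure of $\psi$ is carried by the countable set $\frac{2\pi}T\ZZ$. It then has an atom, which is an eigenvalue. Uniqueness is Theorem \ref{thm-esa}.
\end{proof}

\begin{remark}
The spectrum of every selfadjoint extension of $\hat H$ is $\RR$, in the extremal case too.
\end{remark}

\begin{proof}
Fix $k$ and $\omega\in\RR$. Choose nonzero $g\in C_0^\infty(1,2)$, $h\in C_0^\infty(0,L)$ and $\xi$ with $\alpha_1\xi=\xi$, and put
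\[
u_n=n^{-1/2}g(x/n)\,h(s)\,\ee^{i(\omega-p_k(r_+))x}\,\xi .
\]
The norm $\|u_n\|$ does not depend on $n$. Since $w\to0$ and $p_k\to p_k(r_+)$ as $x\to\infty$, \eqref{Hk} gives $\|(H_k-\omega\Omega^2)u_n\|\to0$. So $\omega$ is an approximate eigenvalue.
\end{proof}

\section{Conclusions}

The mass bound and the Dirac quantization condition express the same requirement: at each edge of $X$, the coefficient of the inverse distance in \eqref{model} must have modulus at least $\frac12$. The selfadjointness proof discards every bounded term, so it does not depend on Chandrasekhar's separation. That structure is used only in \eqref{eig}, where the rotation term is absorbed into $A$. Non-extremality is used only through the finiteness of $\int_{r_+}^{r_0}dr/\sqrt{\Delta_r}$, that is, of the proper distance to the horizon.

On the way to their theorem, the authors of \cite{bc} also show that the angular spectrum is discrete and study the absolutely continuous spectrum of the separated radial operators. The present proof does not need these facts, and we have not reproved them. As in \cite{bc}, eigenvalues of $\hat H$ in the extremal case are left aside.

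\end{document}
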